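\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\hG}{\widehat G}

\title{Two cycles trap the robber: a short proof that\\
toroidal graphs have cop number at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Lehner's theorem that three cops
catch a robber on every finite connected toroidal graph. Two adjacent corners
of a convex polygon single out two cycles of the graph. One cop on each cycle
confines the robber to a bounded region of the plane covering the torus, and
a planar argument then catches him.
\end{abstract}

\section{Introduction}

In the game of Cops and Robber on a finite connected simple graph $G$, the
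cops choose starting vertices, and then the robber does. The two sides
alternate turns, with full information. In a turn, each member of the moving
side stays put or moves along an edge. The cops win if one of them occupies
the robber's vertex. The \emph{cop number} $c(G)$ is the least number of cops
that can force a win.

\begin{theorem}[Lehner \cite{Lehner}]\label{main}
If a finite connected graph $G$ embeds in the torus, then $c(G)\le 3$.
\end{theorem}

\paragraph{Previous work.}
Aigner and Fromme \cite{AF} proved the sharp bound $3$ for planar graphs. For
the torus, Quilliot \cite{Quilliot} proved the bound $5$ and Schroeder
\cite{Schroeder} the bound $4$. Theorem~\ref{main} settled a question of
Andreae \cite{Andreae} and a conjecture of Schroeder.

Lehner lifts the game to an infinite planar cover, where the difficulty is to
confine the robber to a finite region. His cops may teleport between lifts of
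a vertex, and they repeatedly bisect the set of exits from a large ball. This
is a race against the robber. It is analysed using a separation property of
the exits, a bound on the robber's progress during each bisection, and the
polynomial growth of the cover. Mohar \cite{Mohar} uses the same bisection
for geodesic surfaces. Recently Lehner and Sun \cite{LS} proved the stronger
result that three cops win even if only two may move in each turn. They
confine the robber in a sequence of phases, using a theory of bands of
periodic geodesics in a cylindrical cover.

\paragraph{What is new.}
We give a new proof of Theorem~\ref{main} in which the confinement takes a
single step. Before play begins, we fix two cycles of $G$ and an integer
height function on the cover. The rule for two of the cops is:
\begin{quote}
\emph{When the robber has height $t$, stand on the $t$-th vertex of your
cycle.}
\end{quote}
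As soon as both obey this rule, the robber is enclosed by two guarded paths,
no matter how far he has run in the meantime. There is thus no race, and we
need no bisection, exits, bands, teleportation, or estimates of time and
growth.

The new argument is Section~\ref{torus}. Section~\ref{planar} proves the
planar tools from scratch, so no result about the game is assumed. We use the
Jordan curve theorem, basic properties of lifts and winding numbers, and three
textbook facts:
\begin{itemize}
\item Every finite simple plane graph with at least three vertices extends,
by adding edges, to a plane triangulation.
\item In a finite connected plane graph, the edges outside a spanning tree
form a spanning tree of the dual graph.
\item Two closed curves on the torus with linearly independent homology
classes intersect.
\end{itemize}

\paragraph{Sources of the ideas.}
Guarding a shortest path is due to Aigner and Fromme \cite{AF}, and covers
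were used in \cite{CFJT,Lehner}. Lemma~\ref{descent} is a version of the
Aigner--Fromme strategy. It is organised by fundamental cycles as in Lipton
and Tarjan \cite{LT}; compare the tree-decomposition strategies in
\cite{JKT,BCFFM}. The polygon in Section~\ref{torus} is the well-known unit
ball of the stable norm \cite{BB,Fritz}, studied for graphs on the torus in
\cite{DELY}. The formula for the height is McShane's Lipschitz extension
\cite{McShane}. The idea of enclosing the robber between just two geodesics
was suggested by Papasoglu's theorem \cite{Papasoglu} that graphs with
uniformly thin geodesic bigons are hyperbolic. We do not use that theorem.

\section{Guarding paths, and the planar endgame}\label{planar}

Let $\pi\colon\hG\to G$ be a covering map, that is, a surjective graph
homomorphism that is bijective on each neighbourhood. Let
$h\colon V(\hG)\to\Z$ be a \emph{height}: a function that changes by at most
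$1$ along each edge. The game is always played on $G$. For bookkeeping, the
cops choose a lift of the robber's initial vertex and then lift each of his
moves. We write $r\in V(\hG)$ for his current lifted position. In describing
a strategy, we assume that he has not yet been caught.

A \emph{track} is a map $w\colon\Z\to V(G)$ whose consecutive values are
equal or adjacent. A cop \emph{follows} $w$ if she ends each turn on
$w(h(r))$. Since $h(r)$ changes by at most $1$ per round, a cop who ends one
turn on $w(h(r))$ can follow $w$ from then on.

A finite path $P$ in $\hG$ \emph{climbs} if $h$ increases by $1$ at each
step. It then defines a track $w_P$: let $w_P(t)$ be the projection of the
vertex of $P$ whose height is nearest to $t$. If $r\in P$, then
$w_P(h(r))=\pi(r)$. So a cop who follows $w_P$ catches the robber as soon as
$r\in P$. We say that she \emph{guards} $P$ and each of its subpaths.

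\begin{lemma}\label{follow}
From any position, in finitely many turns,
\begin{enumerate}
\item[(a)] one cop can start guarding any given climbing path $P$;
\item[(b)] two cops can arrange that one of them follows any given periodic
track $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P$ have heights $p,\dots,q$, and let $t$ denote the integer in
$[p,q]$ nearest to the current value of $h(r)$. The cop first walks to
$w_P(p)$. From then on she begins each turn at some $w_P(i)$ with $i\le t$.
If $t\le i+1$, she moves to $w_P(t)=w_P(h(r))$ and is done. Otherwise she
moves to $w_P(i+1)$, and $i+1\le t$ still holds after the robber's reply.
Since $t\le q$, this terminates.

(b) Both cops walk to $w(0)$. By periodicity, they begin their next turn at
$w(i)$ and $w(j)$ for some $i\le h(r)\le j$. If $h(r)$ is within $1$ of $i$
or $j$, one of them moves to $w(h(r))$. Otherwise they move to $w(i+1)$ and
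$w(j-1)$, and $i+1\le h(r)\le j-1$ after the robber's reply. The gap between
the indices shrinks, so this terminates.
\end{proof}

For the endgame, let $H$ be a finite subgraph of $\hG$, drawn in the plane,
with at least three vertices. Suppose that $H$ has a rooted spanning tree $T$
such that, for each vertex $x$, the path $T_x$ from the root to $x$ climbs.
Extend $H$ to a plane triangulation $H^+$; nobody moves along the added
edges. For an edge $e=xy$ of $H^+$ outside $T$, let $C_e$ be the cycle in
$T+e$. All its vertices lie on $T_x\cup T_y$. Below, ``inside'' always means
strictly inside.

\begin{lemma}\label{descent}
Let $e=xy$ be such an edge, and suppose that $H$ contains every edge of $\hG$
incident with a vertex of $H$ inside $C_e$. If $r$ is inside $C_e$ and two
cops guard $T_x$ and $T_y$, then three cops win.
\end{lemma}

\begin{proof}
Let $F(e)$ be the set of faces of $H^+$ inside $C_e$. We use induction on
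$|F(e)|$. Let $\Delta=xyz$ be the face in $F(e)$ incident with $e$. The third
cop starts guarding $T_z$, by Lemma~\ref{follow}(a). Meanwhile $r$ moves
along edges of $H$ and cannot visit $C_e$. So, unless the robber is caught,
$r$ is now inside $C_e$ and not on $T_x\cup T_y\cup T_z$.

The edges outside $T$ form a spanning tree of the dual of $H^+$, which we
root at the unbounded face. Each such edge $f$ is the only edge of the dual
tree that crosses $C_f$, so $F(f)$ is the set of faces below $f$ in that
tree. Hence $F(e)$ is the disjoint union of $\{\Delta\}$ and the sets $F(f)$
for $f\in\{xz,yz\}\setminus E(T)$.

Take a face incident with $r$. It belongs to $F(e)$, and it is not $\Delta$
because $r\notin\{x,y,z\}$. By symmetry, we may assume that $xz\notin E(T)$
and that this face belongs to $F(xz)$. As $r$ is not on $C_{xz}$, it is
inside $C_{xz}$. Two cops guard $T_x$ and $T_z$, and $F(xz)\subsetneq F(e)$.
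So we release the cop guarding $T_y$ and apply induction.
\end{proof}

\begin{corollary}[Aigner and Fromme]\label{af}
If $G$ is planar, then $c(G)\le3$.
\end{corollary}

\begin{proof}
We may assume $|V(G)|\ge3$. Take $\hG=H=G$, let $T$ be a breadth-first search
tree, and let $h$ be the distance from its root. Choose any edge $e=xy$ of
$H^+$ outside $T$, and let two cops guard $T_x$ and $T_y$. After changing the
unbounded face if necessary, $r$ is inside $C_e$. Apply Lemma~\ref{descent}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{torus}

Draw $G$ on the torus $\R^2/\Z^2$, and let $\pi\colon\R^2\to\R^2/\Z^2$ be the
projection. For a closed walk $W$ in $G$, let $|W|$ be its length. Let
$[W]\in\Z^2$ be its homology class, that is, the vector from the start to the
end of any lift of $W$. If these classes do not span $\R^2$, they all lie in
$\Z\gamma$ for some nonzero $\gamma\in\Z^2$. Then the drawing of $G$ lifts to
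the cylinder $\R^2/\Z\gamma$, so $G$ is planar and Corollary~\ref{af}
applies. Assume from now on that the classes span $\R^2$.

\paragraph{Step 1: two cycles.}
Every closed walk decomposes into cycles and back-and-forth traversals of
edges, and the latter have class $0$. So the classes of cycles span $\R^2$,
and
\[
 K=\operatorname{conv}\bigl\{\,[C]/|C| : C\text{ is an oriented cycle of }G\,\bigr\}
\]
is a polygon with nonempty interior, symmetric about $0$. Choose a side of
$K$. There is a linear function $\ell\colon\R^2\to\R$ that equals $1$ on this
side and is at most $1$ on $K$. By the same decomposition,
\begin{equation}\label{speed}
 \ell([W])\le |W|\qquad\text{for every closed walk }W.
\end{equation}
The two ends of the chosen side come from two cycles that attain equality in
\eqref{speed}. Their classes are linearly independent, so the cycles share a
vertex $v$.

Going repeatedly round these cycles from $v$, we obtain closed walks $a$ and
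$b$ of a common length $N>0$. Their classes $\alpha=[a]$ and $\beta=[b]$ are
linearly independent, and
\[
 \ell(\alpha)=\ell(\beta)=N.
\]
We also regard $a$ and $b$ as $N$-periodic tracks with $a(0)=b(0)=v$.

\paragraph{Step 2: the height.}
Translate the drawing so that $v=\pi(0)$. Let $\hG$ be the component of the
plane graph $\pi^{-1}(G)$ containing $0$, and let $d$ be its graph distance.
It covers $G$, and it has finitely many vertices in each bounded region.
Lifting $a$ and $b$ shows that every point of the lattice
$\Lambda=\Z\alpha+\Z\beta$ is a vertex of $\hG$. A path from $\mu\in\Lambda$
to $\lambda\in\Lambda$ projects to a closed walk of class $\lambda-\mu$, so
\eqref{speed} gives
\begin{equation}\label{lip}
 \ell(\lambda)\le\ell(\mu)+d(\mu,\lambda).
\end{equation}
Define
\[
 h(x)=\min_{\mu\in\Lambda}\bigl(\ell(\mu)+d(\mu,x)\bigr).
\]
The terms are integers, and they are at least $-d(x,0)$ by \eqref{lip} with
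$\lambda=0$, so the minimum exists. Each term changes by at most $1$ along an
edge, so $h$ is a height. By \eqref{lip}, $h=\ell$ on $\Lambda$. We need two
further properties.
\begin{enumerate}
\item[(A)] \emph{The lift of $a$ starting at any $\lambda\in\Lambda$ climbs,
and its vertex of height $t$ projects to $a(t)$. The same holds for $b$.}

Indeed, the lift gains height $\ell(\alpha)=N$ in $N$ steps, and its initial
height $\ell(\lambda)$ is a multiple of $N$.

\item[(B)] \emph{Every vertex $x$ of $\hG$ has a neighbour of height
$h(x)-1$.}

If $x\in\Lambda$, use the lift of $a$ ending at $x$. Otherwise, take one step
along a shortest path from $x$ to a point $\mu$ attaining the minimum.
\end{enumerate}

\paragraph{Step 3: enclosing the robber.}
By Lemma~\ref{follow}(b), the cops arrange that one of them follows $a$. The
other two then arrange that one of them follows $b$. Consider the position at
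the end of that turn. Two cops stand on $a(t)$ and $b(t)$, where $t=h(r)$.

For a large integer $k$, let $P$ and $Q$ be the lifts of the walks
\[
 a^{2k}b^{2k}\qquad\text{and}\qquad b^{2k}a^{2k},
\]
respectively, starting at $-k\alpha-k\beta$. Both end at $k\alpha+k\beta$,
and by (A) both climb from height $-2kN$ to height $2kN$. Take $k$ so large
that $|t|\le2kN$. Then (A) gives
\[
 \bigl(w_P(t),w_Q(t)\bigr)=
 \begin{cases}
  (a(t),b(t))&\text{if }t\le0,\\
  (b(t),a(t))&\text{if }t\ge0.
 \end{cases}
\]
Thus \emph{the two cops are already in position to guard $P$ and $Q$, however
large $k$ is.}

The closed curve $PQ^{-1}$ is obtained from the boundary of the parallelogram
with corners $\pm k\alpha\pm k\beta$ by replacing translates of the segments
$[0,\alpha]$ and $[0,\beta]$ with translates of two fixed arcs. Hence a
straight-line homotopy takes one curve to the other and moves each point by
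at most a constant $\delta$ independent of $k$. Fix $k$ so large that, in
addition, $r$ is inside the parallelogram at Euclidean distance more than
$\delta$ from its boundary. Then the homotopy avoids $r$, so $PQ^{-1}$ has
winding number $\pm1$ about $r$. From now on the two cops guard $P$ and $Q$.

Since $P$ and $Q$ climb, they meet their common vertices in the same order.
Between consecutive common vertices, they either share an edge or form a
cycle. The winding numbers of these cycles about $r$ add up to $\pm1$. So $r$
is inside one of them, say $C$.

\paragraph{Step 4: catching the robber.}
Let $H$ be the finite plane graph consisting of $C$ and all of $\hG$ inside
it. Let $s$ be the lowest vertex of $C$. For every vertex $x\ne s$ of $H$,
choose an edge of $H$ from $x$ to a vertex of height $h(x)-1$: use an edge of
$C$ if $x\in C$, and use (B) otherwise. Descending along the chosen edges
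always leads to $s$. They therefore form a spanning tree $T$ of $H$, rooted
at $s$, in which every path $T_x$ climbs.

This tree contains all edges of $C$ except one edge $e=xy$ at its highest
vertex. Thus $C_e=C$. One of $T_x,T_y$ is a subpath of $P$ and the other is a
subpath of $Q$, so they are guarded by the two cops. By Lemma~\ref{descent},
three cops win. \qed

\end{document}
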